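\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, a4wide}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-rigidity of Fourier matrices of finite linear groups]{Non-rigidity of Fourier matrices of finite linear groups with application to the Dvir--Liu conjecture}
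\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for fixed $n$ and large $q$, the unitary Fourier matrices of $\SL_n(\F_q)$, $\PSL_n(\F_q)$ and $\GL_n(\F_q)$, written in Kirillov bases, are not rigid in the sense of Valiant. This extends a theorem of Dvir and Liu from abelian groups to infinite families of non-abelian simple groups. As an application, we study their conjecture that random circulant matrices over $\SL_2(\F_p)$ are rigid. We do not decide it. We show that the rigidity of such a matrix of size $N$ is at most $N^{4/3+o(1)}$, that for generic entries it is $\gg N^{(1+\omega)/3}$, where $\omega$ is the exponent of matrix multiplication, and that the conjecture implies a superlinear lower bound for matrix multiplication in logarithmic depth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Fourier matrices}
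The main purpose of this paper is to show that the Fourier transform of a finite linear group is the sum of a matrix of small rank and a very sparse matrix.

Let us fix the terminology. All matrices whose rigidity we discuss are complex. For an $N\times N$ matrix $A$, the \emph{rigidity} $R_A(r)$ is the least number of entries of $A$ that must be changed to bring its rank down to at most $r$. A sequence of matrices of sizes $N\to\infty$ is \emph{Valiant-rigid} if there is an $\eps>0$ such that, for every constant $K$,
\begin{equation*}
R_A\left(\frac{KN}{\log\log N}\right)\ge N^{1+\eps}\qquad\text{for all large $N$}.
\end{equation*}
Valiant \cite{Valiant} proved that such a sequence cannot be computed by linear circuits of size $O(N)$ and depth $O(\log N)$. We call a matrix \emph{$s$-sparse} if each row and each column has at most $s$ non-zero entries.

Let $G$ be a finite group of order $N$. Choose an orthonormal basis $(b^\pi_i)$ in each irreducible unitary representation $\pi$ of $G$, and put $d_\pi=\dim\pi$. The \emph{Fourier matrix} of $G$ in these bases is the unitary $N\times N$ matrix
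\begin{equation}
\label{eq-Fourier}
F_G=\left(\sqrt{d_\pi/N}\,\langle \pi(g)b_j^\pi,b_i^\pi\rangle\right)_{(\pi,i,j),\,g}.
\end{equation}
For $\SL_n(\F_q)\subset G\subset \GL_n(\F_q)$ we use the classical bases made of translates of the Whittaker vector by the mirabolic subgroup. We call them \emph{Kirillov bases} (Definition~\ref{defn-Kirillov}).

\begin{theorem}[Theorem~\ref{thm-Fourier}]
\label{intro-thm-main}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$ and $\eps>0$, and let $q$ be a prime power that is large in terms of $n$ and $\eps$. Let $\SL_n(\F_q)\subset G\subset\GL_n(\F_q)$ be a group of order $N$. Then, in Kirillov bases, $F_G=L+S$, where $S$ is $N^\eps$-sparse and
\begin{equation*}
\rank L\le r_N:=N\exp(-(\log N)^c).
\end{equation*}
The same holds for $G=\PSL_n(\F_q)$. In particular, for fixed $n$ these Fourier matrices are not Valiant-rigid.
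\end{theorem}

Fourier matrices were long regarded as candidates for rigidity. Alman and Williams \cite{AW} showed that the Fourier matrix of $(\mathbb Z/2)^m$ is not rigid, and Dvir and Liu \cite{DL} showed the same for all finite abelian groups. Related results are due to Dvir and Edelman \cite{DE} over finite fields, and to Alman \cite{Alman} and Kivva \cite{Kivva} for Kronecker products. To our knowledge, Theorem~\ref{intro-thm-main} is the first result of this kind for an infinite family of non-abelian simple groups. Fast algorithms for Fourier transforms on these groups have been studied, for example in \cite{LR, Umans}, but they do not give non-rigidity.

The proof writes $F_G$, up to an error of rank $O(N/q)$, in terms of a bounded number of block diagonal matrices whose blocks are abelian Fourier matrices, and then applies \cite{DL}. The saving in rank in \cite{DL} is less than any power of $q$. Hence every intermediate space must have dimension $O(N)$, and a single superfluous variable in $\F_q$ would destroy the argument. We achieve this by taking Bessel (or Gelfand--Graev) coefficients one column at a time. At each step the stabilizer of the character acts freely on almost all points, and on each free orbit the step is one abelian Fourier transform.

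\begin{remark}
Expanding along the columns of the mirabolic subgroup is the method of Piatetski-Shapiro \cite{PS} and Shalika \cite{Shalika}. Over finite fields, the Bessel functions and the bases that we use are due to S.~I.~Gelfand \cite{Gelfand}. We also apply the expansion to the conjugation action, in order to pass from characters to Bessel functions. For $n=2$, the fact that this passage is a Fourier transform underlies the comparison of the Selberg and Kuznetsov trace formulas in \cite{Rudnick, Sakellaridis}. We understand that Sakellaridis and Wan have announced such a comparison for $\GL_n$. We use no result from these comparisons.
\end{remark}

\subsection{Application to the Dvir--Liu conjecture}
For $f:G\to\C$, the \emph{$G$-circulant} matrix of $f$ is
\begin{equation*}
M_f=\left(f(xy^{-1})\right)_{x,y\in G}.
\end{equation*}
Dvir and Liu proved that $M_f$ is never Valiant-rigid when $G$ is abelian. In the last section of \cite{DL} they conjecture that for $G=\SL_2(\F_p)$, with $p$ a large prime, the matrix of a random function $f:G\to\{0,1\}$ is Valiant-rigid with high probability.

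Let $\omega\ge 2$ be the exponent of matrix multiplication over $\C$.

\begin{theorem}[Theorem~\ref{thm-upper}, Theorem~\ref{thm-lower}]
\label{intro-thm-bounds}
Let $n$, $\eps$, $q$ and $\SL_n(\F_q)\subset G\subset\GL_n(\F_q)$ be as in Theorem~\ref{intro-thm-main}, and put $h=n(n-1)/2$.
\begin{enumerate}
\item[(i)] For every $f$ we have $R_{M_f}(r_N)\le Nq^{h+\eps}$.
\item[(ii)] For all $f$ outside a proper Zariski closed subset of $\C^G$ we have
\[R_{M_f}(N/36)\gg_n Nq^{(\omega-2)h}.\]
\end{enumerate}
\end{theorem}

For $\SL_2(\F_p)$ the two bounds are $N^{4/3+o(1)}$ and $N^{(1+\omega)/3}$. For comparison, applying \cite{DL} to a largest abelian subgroup gives the upper bound $N^{5/3+o(1)}$.

\begin{theorem}[Section~\ref{subsection-implications}]
\label{intro-thm-implications}
Let $G=\SL_2(\F_p)$, with $p$ running over the primes, and consider the following statements.
\begin{enumerate}
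\item[(a)] The Dvir--Liu conjecture holds.
\item[(b)] Some sequence of $G$-circulant matrices is Valiant-rigid.
\item[(c)] If the values of $f$ are independent Gaussians, then $M_f$ is almost surely Valiant-rigid.
\item[(d)] Some sequence of block diagonal matrices $\bigoplus_\pi A_\pi\otimes I_{d_\pi}$, with $A_\pi\in\Mat_{d_\pi}(\C)$, is Valiant-rigid.
\item[(e)] The product of two $d\times d$ matrices cannot be computed by arithmetic circuits of fan-in two, size $O(d^2)$ and depth $O(\log d)$.
\end{enumerate}
Then \textup{(b)}, \textup{(c)} and \textup{(d)} are equivalent. They follow from \textup{(a)}, they also follow from $\omega>2$, and they imply \textup{(e)}.
\end{theorem}

We stress that we neither prove nor disprove the conjecture. Theorem~\ref{intro-thm-implications} shows that the existence of rigid circulants over $\SL_2(\F_p)$ is a question about matrix multiplication alone, in which the group enters only through the numbers $d_\pi$. A proof of the conjecture would establish (e), which is open. A proof that all circulants over $\SL_2(\F_p)$ are non-rigid, as in the abelian case, would establish $\omega=2$. We do not know whether $\omega>2$ implies the conjecture for entries in $\{0,1\}$.

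\subsection{Application to normal Cayley graphs}
When $f$ is a class function, the question has a complete and unconditional answer.

\begin{theorem}[Theorem~\ref{thm-upper}]
\label{intro-thm-class}
Let $n$, $\eps$, $q$ and $G$ be as in Theorem~\ref{intro-thm-bounds}. For every class function $f$ on $G$, the matrix $M_f$ is the sum of a matrix of rank at most $r_N$ and an $N^\eps$-sparse matrix.
\end{theorem}

This covers the adjacency matrices of all normal Cayley graphs of these groups. It also covers the Paley type matrix $(\chi(\tr(xy^{-1})))_{x,y\in\SL_2(\F_p)}$, where $\chi$ is the Legendre symbol.

\subsection{Organization of the paper}
Section~\ref{section-preliminaries} recalls the theorem of Dvir and Liu, and sets up the subgroups and representations of $\GL_n(\F_q)$ that we need. In Section~\ref{section-Bessel} we prove the unfolding lemma, and use it to pass from the character table to the table of Bessel functions. In Section~\ref{section-Fourier} we use the same lemma to pass from Bessel functions to the whole Fourier matrix, which proves Theorem~\ref{intro-thm-main}. The applications are proved in Section~\ref{section-application}.

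\section{Preliminaries}
\label{section-preliminaries}

Throughout, $n\ge2$ is fixed, $k=\F_q$, and $q$ is large. We fix a subgroup $D\subset k^\times$ and put
\begin{equation*}
G=\{g\in\GL_n(k):\det g\in D\},\qquad N=|G|=|D|q^{n^2-1}(1+O(1/q)).
\end{equation*}
Implied constants depend only on $n$. In particular they do not depend on $D$, or on any choice of bases or representatives.

\subsection{Flexible matrices}
The following is a weakened form of the main theorem of \cite{DL}.

\begin{theorem}[Dvir--Liu]
\label{thm-DL}
There is an absolute constant $c_0\in(0,1)$ such that, for every $\eps>0$ and every finite abelian group $A$ whose order is large in terms of $\eps$, the character table of $A$ is the sum of a matrix of rank at most $|A|\exp(-(\log|A|)^{c_0})$ and an $|A|^\eps$-sparse matrix.
\end{theorem}

Put $\delta=\exp(-(\log(q-1))^{c_0})$. For large $q$ we have $\delta\ge1/q$.

\begin{definition}
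A rectangular matrix $A$, depending on $q$, is \emph{$M$-flexible} if for every $\eps>0$ and all $q\ge q_0(n,\eps)$ we can write $A=L+S$, where $\rank L=O(\delta M)$ and $S$ is $q^\eps$-sparse.
\end{definition}

\begin{lemma}
\label{lemma-flexible}
\begin{enumerate}
\item[(i)] The character table of an abelian group $A$ with $q-1\le|A|\le q^n$ is $|A|$-flexible.
\item[(ii)] Being $M$-flexible is preserved by transposition, by complex conjugation, by permuting, rescaling or deleting rows and columns, by inserting zero rows and columns, and by adding a matrix of rank $O(M/q)$.
\item[(iii)] A sum or product of $O(1)$ matrices that are $M$-flexible is $M$-flexible.
\item[(iv)] If each $A_i$ is $M_i$-flexible, uniformly in $i$, then $\bigoplus_iA_i$ is $(\sum_iM_i)$-flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem~\ref{thm-DL}. For products, if $A_i=L_i+S_i$, then
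\[A_1A_2=(L_1A_2+S_1L_2)+S_1S_2,\]
and a product of two $s$-sparse matrices is $s^2$-sparse. The other assertions are immediate.
\end{proof}

We shall discard exceptional points by means of the next lemma.

\begin{lemma}
\label{lemma-thin}
A non-zero homogeneous polynomial of degree $O(1)$ on $\Mat_n(k)$ has $O(N/q)$ zeros in each coset of $G$ in $\GL_n(k)$.
\end{lemma}

\begin{proof}
The polynomial has $O(q^{n^2-1})$ zeros in $\Mat_n(k)$. By homogeneity they lie on $O(q^{n^2-2})$ lines through the origin. Each line has at most $n|D|$ points whose determinant lies in a given coset of $D$.
\end{proof}

\subsection{Unipotent subgroups and their stabilizers}
\label{subsection-subgroups}
Let $U\subset\GL_n(k)$ be the group of upper triangular unipotent matrices. Fix a non-trivial additive character $\psi$ of $k$, and denote also by $\psi$ the character
\[\psi(u)=\psi(u_{1,2}+\dots+u_{n-1,n})\]
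of $U$. Let $P$ be the mirabolic subgroup, that is, the stabilizer of the row vector $e_n=(0,\dots,0,1)$. We embed $\GL_m(k)$ in the upper left corner of $\GL_n(k)$.

For $0\le\ell\le n-1$, let $U_\ell$ be the unipotent radical of the standard parabolic subgroup of type $(n-\ell,1,\dots,1)$. Thus $U_0=1$ and $U_{n-1}=U$. For $0\le \ell\le n-2$ we always write $m=n-\ell-1$, and we put
\begin{equation*}
V_m=\Big\{1+\sum_{i\le m}v_iE_{i,m+1}\Big\}\cong k^m,\qquad Q_\ell=\GL_m(k)\ltimes U_{\ell+1}.
\end{equation*}
Here the $E_{i,j}$ are the matrix units. We have $U_{\ell+1}=U_\ell\rtimes V_m$. With $Q_{n-1}=U$ we get a chain
\[P=Q_0\supset Q_1\supset\dots\supset Q_{n-1}=U.\]
The group $Q_\ell$ normalizes $U_\ell$ and fixes $\psi|_{U_\ell}$, and $Q_{\ell+1}$ is the stabilizer of $\psi|_{U_{\ell+1}}$ in $Q_\ell$. For each non-zero row vector $\xi\in k^m$, choose $h_\xi\in\GL_m(k)$ with last row $\xi$. The $h_\xi$ represent $Q_{\ell+1}\backslash Q_\ell$, and
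\begin{equation}
\label{eq-h-xi}
\psi(h_\xi vh_\xi^{-1})=\psi(\xi\cdot v),\qquad v\in V_m.
\end{equation}

Define
\begin{align*}
\Gamma_\ell&=\{(a,b)\in Q_\ell\times Q_\ell: a^{-1}b\in U_\ell\} &&(0\le \ell\le n-1),\\
\Delta_\ell&=\{(a,b)\in Q_\ell\times Q_\ell: a^{-1}b\in U_{\ell+1}\} &&(0\le \ell\le n-2).
\end{align*}
The formula $\theta_\ell(a,b)=\psi(b^{-1}a)$ defines a character of $\Gamma_\ell$. The group $\Gamma_0$ is the diagonal copy of $P$, the character $\theta_0$ is trivial, and $\Gamma_{n-1}=U\times U$. The group $\Delta_\ell$ contains both $\Gamma_\ell$ and $\Gamma_{\ell+1}$, and
\begin{equation}
\label{eq-cosets}
\Delta_\ell=\bigsqcup_{v\in V_m}\Gamma_\ell\,(1,v)=\bigsqcup_{\xi\ne0}\Gamma_{\ell+1}\,(h_\xi,h_\xi).
\end{equation}
The two indices are $q^m$ and $q^m-1$. Consequently
\begin{equation}
\label{eq-orders}
|P|\le|\Gamma_\ell|\le2^n|P|\qquad(0\le\ell\le n-1).
\end{equation}

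\subsection{Representations in general position}
\label{subsection-representations}
We recall some results of Green \cite{Green}; see also \cite{DeL} and \cite[Chapters 7 and 8]{Carter}.

For each partition $(n_1,\dots,n_t)$ of $n$, embed the algebra $B=\prod_i\F_{q^{n_i}}$ in $\Mat_n(k)$. Put $T=B^\times$ and $W_T=\Aut_k(B)$. The order of $W_T$ is that of the centralizer of a permutation of this cycle type, so that $\sum_T|W_T|^{-1}=1$. A matrix in $\GL_n(k)$ is \emph{regular semisimple} if its characteristic polynomial is squarefree. Such a matrix is conjugate into exactly one of the groups $T$.

To each character $\mu$ of $T$ with trivial stabilizer in $W_T$ is attached an irreducible representation $\pi_{T,\mu}$ of $\GL_n(k)$, with the following properties.
\begin{itemize}
\item Its dimension is $|T|^{-1}\prod_{i=1}^n(q^i-1)$.
\item We have $\pi_{T,\mu}\cong\pi_{T',\mu'}$ if and only if $T=T'$ and $\mu'\in W_T\mu$. Twisting $\pi_{T,\mu}$ by $\eta\circ\det$ multiplies $\mu$ by $\eta\circ\det$.
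\item Its character $\chi_{T,\mu}$ vanishes on the regular semisimple elements that are not conjugate into $T$. For regular semisimple $t\in T$,
\begin{equation}
\label{eq-Green}
\chi_{T,\mu}(t)=\pm\sum_{w\in W_T}\mu(w(t)),
\end{equation}
where the sign depends only on $T$.
\item It occurs exactly once in the Gelfand--Graev representation $\Ind_U^{\GL_n(k)}\psi$.
\end{itemize}
We shall also use that the Gelfand--Graev representation is multiplicity free and has $q^{n-1}(q-1)$ irreducible constituents.

Put $T_1=T\cap\SL_n(k)$ and $T_G=T\cap G$. We say that $\mu$ is in \emph{general position} if $\mu|_{T_1}$ has trivial stabilizer in $W_T$. In this case $\pi_{T,\mu}$ is not isomorphic to any of its non-trivial twists. By Clifford theory its restriction to $G$ is irreducible. Moreover, two such restrictions are isomorphic exactly when they come from the same $T$ and the characters $\mu|_{T_G}$ are $W_T$-conjugate.

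Let $\Pi$ be a set of representations $\pi_{T,\mu}$, with $\mu$ in general position, containing one for each isomorphism class of restrictions to $G$. Put
\[d_0=[P:U]=\prod_{i=1}^{n-1}(q^i-1),\qquad h=\frac{n(n-1)}2 .\]

\begin{lemma}
\label{lemma-count}
We have $|\Pi|\,d_0^2=N(1+O(1/q))$. For $\pi\in\Pi$ we have $d_\pi=q^h(1+O(1/q))$.
\end{lemma}

\begin{proof}
Let $1\ne w\in W_T$. The fixed space $B^w$ has dimension at most $n-1$, and each line in it contains at most $n$ elements of determinant one. Thus $|T_1^w|=O(q^{n-2})$, whereas $|T_1|\ge(q-1)^{n-1}$. It follows that the subgroup $\{w(t)/t:t\in T_1\}$ of $T_G$ has order $\gg q$. Only a proportion $O(1/q)$ of the characters of $T_G$ are trivial on it. Therefore
\[|\Pi|=\sum_T\frac{|T_G|}{|W_T|}(1+O(1/q))=|D|q^{n-1}(1+O(1/q)).\]
Since $d_0=q^h(1+O(1/q))$, this gives the first assertion. The second follows from the dimension formula.
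\end{proof}

\subsection{Bessel functions and Kirillov bases}
Let $\pi\in\Pi$. Up to a scalar, there is a unique unit vector $v_\pi$ with $\pi(u)v_\pi=\psi(u)v_\pi$ for all $u\in U$. The \emph{Bessel function} of $\pi$ is
\begin{equation}
\label{eq-Bessel}
J_\pi(g)=\langle\pi(g)v_\pi,v_\pi\rangle=\frac1{|U|}\sum_{u\in U}\chi_\pi(gu^{-1})\psi(u),\qquad g\in\GL_n(k).
\end{equation}
The second equality holds because $|U|^{-1}\sum_u\psi(u)\pi(u^{-1})$ is the orthogonal projection onto $\C v_\pi$. We have $J_\pi(ugu')=\psi(uu')J_\pi(g)$ for $u,u'\in U$.

Let $\mathcal P$ be a set of representatives of $U\backslash P$. The $d_0$ vectors $\pi(p^{-1})v_\pi$, for $p\in\mathcal P$, are orthonormal \cite{Gelfand}. Indeed, an element $a\in P$ outside $U$ lies in $Q_\ell$ but not in $Q_{\ell+1}$ for some $\ell$. Then $v_\pi$ and $\pi(a)v_\pi$ are eigenvectors of $U_{\ell+1}$ for different characters, so they are orthogonal.

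\begin{definition}
\label{defn-Kirillov}
A system of \emph{Kirillov bases} for $G$ consists of an orthonormal basis in each irreducible representation of $G$, such that for every $\pi\in\Pi$ the basis of $\pi|_G$ contains the vectors $\pi(p^{-1})v_\pi$, $p\in\mathcal P$. For $\PSL_n(k)$ we use the bases inherited from $\SL_n(k)$.
\end{definition}

All other basis vectors may be chosen arbitrarily. By Lemma~\ref{lemma-count}, they affect only $O(N/q)$ rows of $F_G$.

\section{The table of Bessel functions}
\label{section-Bessel}

\subsection{The unfolding lemma}
Let $0\le\ell\le n-2$. Let $H$ be a finite group with a linear character $\eta$, and let $\Delta_\ell\times H$ act on a finite set $X$. We say that a function $\varphi:X\to\C$ has \emph{depth} $j$, where $j=\ell$ or $j=\ell+1$, if
\[\varphi(\gamma yx)=\theta_j(\gamma)\eta(y)\varphi(x),\qquad \gamma\in\Gamma_j,\ y\in H,\ x\in X.\]
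If $(\varphi_\alpha)$ is a family of functions of depth $j$, its \emph{table} is the matrix $(\varphi_\alpha(z))_{z,\alpha}$, where $z$ runs over representatives of the \emph{free} orbits of $\Gamma_j\times H$ on $X$. A different choice of representatives only rescales the rows.

The \emph{Bessel coefficient} of a function $\varphi$ of depth $\ell$ is
\begin{equation}
\label{eq-step}
\varphi'(x)=\sum_{v\in V_m}\varphi((1,v)x)\psi(v).
\end{equation}

\begin{lemma}
\label{lemma-unfolding}
If $\varphi$ has depth $\ell$, then $\varphi'$ has depth $\ell+1$.

Suppose moreover that all but $O(|X|/q)$ points of $X$ have trivial stabilizer in $\Delta_\ell\times H$, and let $M\ge|X|/(|P||H|)$. If a family $(\varphi_\alpha)$ of depth $\ell$ has an $M$-flexible table, then so does the family $(\varphi_\alpha')$.
\end{lemma}

\begin{proof}
For $u\in U_\ell$ we have $\varphi((1,u)x)=\psi(u)^{-1}\varphi(x)$. Hence
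\[\varphi'(x)=\frac1{|U_\ell|}\sum_{u\in U_{\ell+1}}\varphi((1,u)x)\psi(u).\]
It follows that $\varphi'((1,u)x)=\psi(u)^{-1}\varphi'(x)$ for all $u\in U_{\ell+1}$. For $a\in Q_\ell$ we have
\begin{equation}
\label{eq-commute}
\varphi((1,u)(a,a)x)=\varphi((a,a)(1,a^{-1}ua)x)=\varphi((1,a^{-1}ua)x).
\end{equation}
If $a\in Q_{\ell+1}$, then $a$ fixes $\psi|_{U_{\ell+1}}$, so $\varphi'$ is invariant under $(a,a)$. These two kinds of elements generate $\Gamma_{\ell+1}$, and the operation \eqref{eq-step} commutes with $H$. This proves the first assertion.

Now take $a=h_\xi$ in \eqref{eq-commute}. Together with \eqref{eq-h-xi}, this gives
\begin{equation}
\label{eq-unfolded}
\varphi'((h_\xi,h_\xi)x)=\sum_{v\in k^m}\psi(\xi\cdot v)\,\varphi((1,v)x),\qquad 0\neq\xi\in k^m.
\end{equation}
Suppose that $x$ has trivial stabilizer in $\Delta_\ell\times H$. By \eqref{eq-cosets}, its orbit is the disjoint union of $q^m$ free orbits of $\Gamma_\ell\times H$, represented by the points $(1,v)x$. It is also the disjoint union of $q^m-1$ free orbits of $\Gamma_{\ell+1}\times H$, represented by the points $(h_\xi,h_\xi)x$. We use these representatives, taking one $x$ from each free orbit of $\Delta_\ell\times H$.

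Let $\Phi$ and $\Phi'$ be the tables of $(\varphi_\alpha)$ and $(\varphi'_\alpha)$. Then \eqref{eq-unfolded} says that
\[\Phi'=A\Phi+E,\]
where $A$ and $E$ are as follows.

Apart from zero rows and columns, $A$ is block diagonal, with one block for each free orbit of $\Delta_\ell\times H$. Each block is the character table of $k^m$ with one row deleted. By \eqref{eq-orders}, the blocks have at most $|X|/(|\Gamma_\ell||H|)\le M$ columns in total. So $A$ is $M$-flexible, by Lemma~\ref{lemma-flexible}.

The matrix $E$ is supported on the rows given by those free orbits of $\Gamma_{\ell+1}\times H$ whose points have non-trivial stabilizer in $\Delta_\ell\times H$. Each such orbit has at least $|P||H|$ points, so there are $O(M/q)$ of them. Thus $\rank E=O(M/q)$, and Lemma~\ref{lemma-flexible} shows that $\Phi'$ is $M$-flexible.
\end{proof}

We shall use the lemma for $\ell=0,1,\dots,n-2$ in turn, with all the groups $\Delta_\ell$ acting by the same formula. Since $U_{\ell+1}=U_\ell V_m$, these $n-1$ steps take a function $\varphi$ of depth $0$ to the function
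\begin{equation}
\label{eq-all-steps}
x\longmapsto\sum_{u\in U}\varphi((1,u)x)\psi(u).
\end{equation}

\subsection{Free orbits}
For the rest of this section, $C$ is a coset of $G$ in $\GL_n(k)$ and $M_0=N/|P|$. We let $\Delta_\ell$ act on $C$ by
\[(a,b)g=agb^{-1}.\]
This is possible because $\det a=\det b$.

\begin{lemma}
\label{lemma-free}
For $0\le\ell\le n-2$, all but $O(N/q)$ points of $C$ have trivial stabilizer in $\Delta_\ell$.
\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the vector space of pairs $(x,y)\in\Mat_n(k)^2$ such that
\[x_{ij}=y_{ij}=0\quad(i>m,\ j\le i),\qquad x_{ij}=y_{ij}\quad(i,j\le m).\]
If $(a,b)\in\Delta_\ell$ fixes $g$, then $(a-1,b-1)$ lies in the kernel of the linear map
\[\lambda_g:\mathfrak d\to\Mat_n(k),\qquad (x,y)\mapsto xg-gy.\]
The minors of $\lambda_g$ of size $\dim\mathfrak d$ are homogeneous polynomials in $g$ of degree $O(1)$. By Lemma~\ref{lemma-thin}, it suffices to find one matrix $g\in\Mat_n(k)$ for which $\lambda_g$ is injective.

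Put $t=n-m\ge1$. Define a permutation $\sigma$ by $\sigma(i)=i+t$ for $i\le m$ and $\sigma(i)=n+1-i$ for $i>m$. Let $g$ be the permutation matrix for which the equation $xg=gy$ reads $y_{ij}=x_{\sigma(i),\sigma(j)}$. For $(x,y)\in\ker\lambda_g$, the conditions defining $\mathfrak d$ become
\begin{enumerate}
\item $x_{ij}=0$ if $i>m$ and $j\le i$;
\item $x_{ij}=0$ if $i\le t$ and $j\ge i$;
\item $x_{ij}=x_{i+t,j+t}$ if $i,j\le m$.
\end{enumerate}
If $j\ge i$, we use (3) to lower both indices by $t$ until $i\le t$, and (2) gives $x_{ij}=0$. If $j\le i$, we use (3) to raise both indices by $t$ until $i>m$, and (1) gives $x_{ij}=0$. Hence $x=0$, and so $y=0$.
\end{proof}

\subsection{The character table}
The group $\Gamma_0\cong P$ acts on $C$ by conjugation. So the characters $\chi_\pi|_C$ have depth $0$, with $H$ trivial.

\begin{proposition}
\label{prop-characters}
The table of the family $(\chi_\pi|_C)_{\pi\in\Pi}$ is $M_0$-flexible.
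\end{proposition}

\begin{proof}
Let $C^\circ$ be the set of regular semisimple $g\in C$ for which $e_n,e_ng,\dots,e_ng^{n-1}$ are linearly independent. It is defined by the non-vanishing of a discriminant and of a determinant. Both are non-zero homogeneous polynomials in $g$. By Lemma~\ref{lemma-thin}, only $O(M_0/q)$ free $P$-orbits lie outside $C^\circ$, and we may ignore the corresponding rows.

If $g,g'\in C^\circ$ have the same characteristic polynomial, then the matrix $a$ defined by $e_ng^ia=e_n(g')^i$ for $0\le i<n$ lies in $P$ and satisfies $a^{-1}ga=g'$. So the remaining rows correspond to distinct regular semisimple conjugacy classes of $\GL_n(k)$. We represent each class by an element $t$ of the appropriate group $T$.

By Section~\ref{subsection-representations}, the remaining matrix is block diagonal with one block for each $T$. By \eqref{eq-Green}, the block of $T$ is, up to sign, the sum over $w\in W_T$ of the matrices $(\mu(w(t)))_{t,\mu}$. Fix $w$ and $t_0\in T\cap C$. Then
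\[\mu(w(t))=\mu(t_0)\,\mu(w(t)/t_0).\]
The elements $w(t)/t_0$ of $T_G$ are distinct for distinct rows. The characters $\mu|_{T_G}$ are distinct for distinct columns, by the definition of $\Pi$. So, after rescaling columns, $(\mu(w(t)))_{t,\mu}$ is a submatrix of the character table of $T_G$. Since $q-1\le|T_G|\le q^n$ and $|T_G|=O(|D|q^{n-1})=O(M_0)$, the result follows from Lemma~\ref{lemma-flexible}.
\end{proof}

\subsection{From characters to Bessel functions}
By the Bruhat decomposition, the free orbits of $\Gamma_{n-1}=U\times U$ on $\GL_n(k)$ are the $(q-1)^n$ double cosets in the big cell. The big cell is the set of matrices whose lower left minors are all non-zero. Let $Z$ be a set of representatives of these double cosets.

\begin{theorem}
\label{thm-Bessel}
For every coset $C$ of $G$, the matrix $\mathcal J_C=(J_\pi(z))_{\pi\in\Pi,\ z\in Z\cap C}$ is $M_0$-flexible.
\end{theorem}

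\begin{proof}
Apply Lemma~\ref{lemma-unfolding} with $X=C$, $H=1$ and $M=M_0$, for $\ell=0,\dots,n-2$ in turn, starting from the family of Proposition~\ref{prop-characters}. The hypothesis on stabilizers holds by Lemma~\ref{lemma-free}. By \eqref{eq-all-steps} and \eqref{eq-Bessel}, the last family is $(|U|J_\pi|_C)_{\pi\in\Pi}$. Its table is the transpose of $|U|\mathcal J_C$.
\end{proof}

\section{The Fourier matrix}
\label{section-Fourier}

\subsection{The two-sided unfolding}
Let
\[X=\{(p,g,p')\in P\times\GL_n(k)\times P:\ p^{-1}gp'\in G\},\]
so that $|X|=N|P|^2$. For $f:G\to\C$ and $(p,g,p')\in X$, put
\begin{equation}
\label{eq-sharp}
f^\sharp(p,g,p')=\sum_{u,u'\in U}f(p^{-1}ugu'p')\,\psi(uu').
\end{equation}
Let $Y=X\cap(\mathcal P\times Z\times\mathcal P)$.

\begin{proposition}
\label{prop-two-sided}
The matrix $\mathcal K$ of the linear map $\C^G\to\C^Y$, $f\mapsto f^\sharp|_Y$, is $N$-flexible.
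\end{proposition}

\begin{proof}
A pair $(a,b)\in P\times P$ with $\det a=\det b$ acts on $X$ in two ways:
\begin{equation*}
(p,g,p')\mapsto(ap,\,bg,\,p')\quad\text{(left)},\qquad
(p,g,p')\mapsto(p,\,gb^{-1},\,ap')\quad\text{(right)}.
\end{equation*}
The two actions commute.

We first check the stabilizers. Each element $(a,b)$ of any of the groups $\Delta_\ell$ and $\Gamma_\ell$ satisfies $a^{-1}b\in U$. Suppose that two such elements $(a,b)$ and $(a',b')$, acting on the left and on the right, together fix $(p,g,p')$. Then $a=a'=1$, so $b,b'\in U$ and $bg=gb'$. If $g$ is in the big cell, this forces $b=b'=1$. For fixed $p$ and $p'$, the element $g$ runs over a coset of $G$. So by Lemma~\ref{lemma-thin}, the stabilizer is trivial for all but $O(|X|/q)$ points.

For $y\in G$, let $\varphi_y$ be the characteristic function of the set $\{p^{-1}gp'=y\}\subset X$. This set is the orbit of $(1,y,1)$ under $\Gamma_0\times\Gamma_0$, and this orbit is free. So the table of $(\varphi_y)_{y\in G}$ is the identity matrix, which is $N$-flexible.

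Apply Lemma~\ref{lemma-unfolding} to the left action for $\ell=0,\dots,n-2$, with $H=\Gamma_0$ acting on the right and $\eta=1$. Then apply it to the right action for $\ell=0,\dots,n-2$, with $\psi^{-1}$ in place of $\psi$. This time $H=\Gamma_{n-1}$ acts on the left, and $\eta$ is the character $\theta_{n-1}$ attached to $\psi$. By \eqref{eq-orders} we may take $M=N$ at every step.

By \eqref{eq-all-steps}, these $2n-2$ steps take $\varphi_y$ to $f^\sharp$, where $f$ is the characteristic function of $\{y\}$. The set $Y$ represents the free orbits of $\Gamma_{n-1}\times\Gamma_{n-1}$ on $X$. So the last table is $\mathcal K$.
\end{proof}

\subsection{Proof of Theorem~\ref{intro-thm-main}}

\begin{theorem}
\label{thm-Fourier}
In any system of Kirillov bases, $F_G$ and $F_G^{-1}$ are $N$-flexible.
\end{theorem}

\begin{proof}
Since $F_G$ is unitary, it is enough to treat $F_G$. By Lemma~\ref{lemma-count}, all but $O(N/q)$ of its rows are indexed by triples $(\pi,p,p')\in\Pi\times\mathcal P\times\mathcal P$. Up to rescaling, these rows form the matrix of the map $f\mapsto\hat f$, where
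\begin{equation*}
\hat f(\pi,p,p')=\sum_{g\in G}f(g)\,\langle\pi(g)\pi(p'^{-1})v_\pi,\pi(p^{-1})v_\pi\rangle
=\sum_{g\in pGp'^{-1}}f(p^{-1}gp')J_\pi(g).
\end{equation*}
Splitting the coset $pGp'^{-1}$ into double cosets of $U$, we obtain
\begin{equation}
\label{eq-double-cosets}
\hat f(\pi,p,p')=\sum_{UzU\subset pGp'^{-1}}\frac{|UzU|}{|U|^2}\,J_\pi(z)\,f^\sharp(p,z,p').
\end{equation}

The double cosets in the big cell have $|UzU|=|U|^2$. Their contribution to \eqref{eq-double-cosets} has matrix
\[\Big(\bigoplus_{p,p'\in\mathcal P}\mathcal J_{pGp'^{-1}}\Big)\,\mathcal K.\]
We have $d_0^2M_0=Nd_0/|U|\le N$. So this product is $N$-flexible, by Theorem~\ref{thm-Bessel}, Proposition~\ref{prop-two-sided} and Lemma~\ref{lemma-flexible}.

It remains to show that the other double cosets contribute a matrix of rank $O(N/q)$. Call a double coset \emph{relevant} if it supports a non-zero function $J$ with $J(ugu')=\psi(uu')J(g)$. Only relevant double cosets contribute to \eqref{eq-double-cosets}. Their number is the dimension of the endomorphism algebra of the Gelfand--Graev representation, which is $q^{n-1}(q-1)$. The $(q-1)^n$ double cosets in the big cell are all relevant, so there are $O(q^{n-1})$ others.

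The contribution of these others factors through the values $f^\sharp(p,z,p')$, where $z$ represents one of them and $p^{-1}zp'\in G$. The map $\det:P\to k^\times$ is onto. So for given $p$ and $z$, the last condition holds for $d_0|D|/(q-1)$ elements $p'\in\mathcal P$. The rank is therefore at most
\[O(q^{n-1})\,d_0^2\,\frac{|D|}{q-1}=O(N/q).\qedhere\]
\end{proof}

Take $c=c_0/2$. Since $q\le N\le q^{n^2}$, a rank bound $O(\delta N)$ is at most $r_N$ for large $q$, and $q^\eps\le N^\eps$. This proves Theorem~\ref{intro-thm-main} for $\SL_n(k)\subset G\subset\GL_n(k)$. The Fourier matrix of $\PSL_n(k)$ is a scalar multiple of a submatrix of that of $\SL_n(k)$, and $|\SL_n(k)|\le n|\PSL_n(k)|$. So this case follows from Lemma~\ref{lemma-flexible}(ii).

\section{Application to the Dvir--Liu conjecture}
\label{section-application}

\subsection{Upper bounds}
The matrix $M_f$ is the matrix of the convolution $x\mapsto f*x$ on $\C^G$. Hence
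\begin{equation}
\label{eq-diagonalize}
M_f=F_G^{-1}\,\widehat M_f\,F_G,\qquad \widehat M_f=\bigoplus_\pi\pi(f)\otimes I_{d_\pi},\qquad \pi(f)=\sum_{g\in G}f(g)\pi(g),
\end{equation}
where $\pi$ runs over the irreducible representations of $G$.

\begin{theorem}
\label{thm-upper}
Let $\eps>0$ and $q\ge q_0(n,\eps)$. For every $f:G\to\C$, the matrix $M_f$ is the sum of a matrix of rank $O(\delta N)$ and a $q^{h+\eps}$-sparse matrix. If $f$ is a class function, then $M_f$ is $N$-flexible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-count}, the blocks of $\widehat M_f$ that do not come from $\Pi$ have total size $O(N/q)$, and the others are $O(q^h)$-sparse. If $f$ is a class function, then $\widehat M_f$ is diagonal by Schur's lemma. Now insert the decompositions of $F_G$ and $F_G^{-1}$ given by Theorem~\ref{thm-Fourier} into \eqref{eq-diagonalize}, and multiply out as in the proof of Lemma~\ref{lemma-flexible}.
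\end{proof}

This proves Theorem~\ref{intro-thm-bounds}(i) and Theorem~\ref{intro-thm-class}.

\subsection{A lower bound for generic entries}
We write $\langle e,e,e\rangle$ for the trilinear form $\tr(AXY)$ on $e\times e$ matrices. We use Sch\"onhage's asymptotic sum inequality \cite{Schonhage} (see also \cite[Chapter 15]{BCS}) in the following form: if $\bigoplus_i\langle e_i,e_i,e_i\rangle$ has border rank at most $s$, then
\begin{equation}
\label{eq-tau}
\sum_ie_i^\omega\le s.
\end{equation}
The proof below combines it with two known devices. These are the use of tangent spaces to varieties of non-rigid matrices, as in \cite{GHIL}, and degeneration to a Borel fixed point, as in \cite{LM}.

\begin{theorem}
\label{thm-lower}
Let $q$ be large. For all $f$ outside a proper Zariski closed subset of $\C^G$,
\[R_{M_f}(N/36)\ge \frac{1}{81}\,N\,d_0^{\,\omega-2}.\]
\end{theorem}

\begin{proof}
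Let $s$ be an integer for which the set $\{f:R_{M_f}(N/36)\le s\}$ is Zariski dense. We must show that $s\ge Nd_0^{\omega-2}/81$. Consider the trilinear form
\[\tau(f,x,y)=y^tM_fx,\qquad f,x,y\in\C^G.\]

\emph{Step 1: a large restriction of $\tau$ has rank at most $s$.}
There are finitely many possible supports and ranks. So there are a set $\Omega\subset G\times G$ with $|\Omega|\le s$ and an integer $\rho\le N/36$ such that the variety
\[\{(f,S):\ S\text{ is supported on }\Omega,\ \rank(M_f-S)=\rho\}\]
maps dominantly to $\C^G$. By generic smoothness, this variety has a smooth point $(f_0,S_0)$ at which the differential of the projection is onto. Choose a linear section $f\mapsto(f,S(f))$ of the differential.

Put $L=M_{f_0}-S_0$, $\mathcal V=\ker L$ and $\mathcal V'=\ker L^t$. Both spaces have codimension $\rho$. For every $f$, the matrix $M_f-S(f)$ is tangent at $L$ to the variety of matrices of rank $\rho$. Hence $y^t(M_f-S(f))x=0$ for $x\in \mathcal V$ and $y\in \mathcal V'$. In other words,
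\[\tau(f,x,y)=\sum_{(i,j)\in\Omega}S(f)_{ij}\,y_ix_j\qquad\text{on }\C^G\times \mathcal V\times \mathcal V'.\]
So this restriction has tensor rank at most $s$.

\emph{Step 2: degeneration of $\mathcal V$ and $\mathcal V'$.}
Use the coordinates $A_\pi=\pi(f)$, $X_\pi=\pi(x)$ and $Y_\pi=(d_\pi/N)\sum_gy(g)\pi(g^{-1})$. By Fourier inversion,
\[\tau=\sum_\pi\tr(A_\pi X_\pi Y_\pi).\]
Let $\mathcal B$ be the connected solvable group of all tuples $(a_\pi,b_\pi,c_\pi)_\pi$ of invertible upper triangular matrices of size $d_\pi$. It preserves $\tau$ under the action
\[A_\pi\mapsto c_\pi A_\pi a_\pi^{-1},\qquad X_\pi\mapsto a_\pi X_\pi b_\pi^{-1},\qquad Y_\pi\mapsto b_\pi Y_\pi c_\pi^{-1}.\]
Consider the pairs $(\mathcal V,\mathcal V')$ of subspaces of codimension $\rho$ on which the restriction of $\tau$ has border rank at most $s$. They form a closed $\mathcal B$-stable subset of a product of two Grassmannians, which is non-empty by Step 1. By Borel's fixed point theorem, we may assume that $\mathcal V$ and $\mathcal V'$ are $\mathcal B$-stable.

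The matrix units $E^\pi_{i,j}$ have pairwise distinct weights under the diagonal torus of $\mathcal B$, both in the space of $X$ and in the space of $Y$. So $\mathcal V$ and $\mathcal V'$ are spanned by matrix units. Moreover, if one of these spaces contains $E^\pi_{i,j}$, then it contains $E^\pi_{i',j'}$ whenever $i'\le i$ and $j'\ge j$. Consequently, if it omits $E^\pi_{i,j}$, then it omits at least $(d_\pi-i+1)j$ matrix units in the block of $\pi$.

\emph{Step 3: counting.}
Put $e_\pi=\lceil d_\pi/3\rceil$. Call $\pi$ \emph{good} if each of $\mathcal V$ and $\mathcal V'$ omits fewer than $e_\pi^2$ matrix units in the block of $\pi$. For good $\pi$, Step 2 shows that both spaces contain $E^\pi_{i,j}$ whenever $e_\pi\le i,j\le d_\pi-e_\pi+1$. This range has $d_\pi-2e_\pi+2\ge e_\pi$ elements. So $\bigoplus_{\pi\text{ good}}\langle e_\pi,e_\pi,e_\pi\rangle$ is a further restriction of $\tau$. By \eqref{eq-tau} and the bound $\omega\le3$,
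\begin{equation}
\label{eq-good}
s\ge\frac1{27}\sum_{\pi\text{ good}}d_\pi^\omega.
\end{equation}
The two spaces omit $2\rho$ matrix units in all. So the sum of $d_\pi^2$ over the representations that are not good is at most $18\rho\le N/2$. By Lemma~\ref{lemma-count}, the sum of $d_\pi^2$ over the good representations that come from $\Pi$ is at least $N/2-O(N/q)\ge N/3$. Each of them has $d_\pi\ge d_0$. Now \eqref{eq-good} gives $s\ge Nd_0^{\omega-2}/81$.
\end{proof}

Since $d_0\gg q^h$, this proves Theorem~\ref{intro-thm-bounds}(ii).

\subsection{Proof of Theorem~\ref{intro-thm-implications}}
\label{subsection-implications}
Now $G=\SL_2(\F_p)$. It is clear that (a) implies (b), and that (c) implies (b).

\emph{If $\omega>2$, then \textup{(b)} holds.} Here $d_0=p-1\gg N^{1/3}$. By Theorem~\ref{thm-lower}, there are functions $f$ with $R_{M_f}(N/36)\gg N^{1+(\omega-2)/3}$.

\emph{\textup{(b)} implies \textup{(c)}.} Let $(M_{f_p})$ be Valiant-rigid with exponent $\eps$. Choose $K_p\to\infty$ so slowly that, with $r=K_pN/\log\log N$, we have $R_{M_{f_p}}(2r)\ge N^{1+\eps}$ for all large $p$. By Chevalley's theorem, the set
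\[\mathcal E=\{f: R_{M_f}(r)<N^{1+\eps}/2\}\]
is constructible. If it were Zariski dense, it would contain a non-empty open set, and then $\mathcal E$ and $f_p-\mathcal E$ would meet. So $f_p$ would be a sum of two elements of $\mathcal E$, which gives $R_{M_{f_p}}(2r)<N^{1+\eps}$, a contradiction. Hence $\mathcal E$ lies in a proper closed subset, and a Gaussian $f$ avoids it almost surely.

\emph{\textup{(b)} is equivalent to \textup{(d)}.} Every tuple $(A_\pi)$ equals $(\pi(f))$ for a unique $f$. Multiplication by an $s$-sparse matrix increases the number of non-zero entries by a factor of at most $s$. So Theorem~\ref{intro-thm-main} and \eqref{eq-diagonalize} show that, for every $\eps'>0$, all large $p$ and all $r$,
\[R_{M_f}(r+2r_N)\le N^{2\eps'}R_{\widehat M_f}(r),\qquad R_{\widehat M_f}(r+2r_N)\le N^{2\eps'}R_{M_f}(r).\]
Since $r_N=o(N/\log\log N)$, a sequence $(M_f)$ is Valiant-rigid if and only if $(\widehat M_f)$ is.

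\emph{\textup{(d)} implies \textup{(e)}.} Suppose that the product $AX$ of two $d\times d$ matrices has circuits of size $O(d^2)$ and depth $O(\log d)$. Substitute constants for the entries of $A$, and keep at each gate only the homogeneous part of degree one in $X$. This part is a linear combination of the corresponding parts at the two inputs of the gate. So we obtain a linear circuit for $A\otimes I_d$ with the same size and depth.

Placing these circuits side by side, we compute any matrix $\bigoplus_\pi A_\pi\otimes I_{d_\pi}$ in size $O(\sum_\pi d_\pi^2)=O(N)$ and depth $O(\log N)$. By Valiant's theorem \cite{Valiant}, no sequence of such matrices is Valiant-rigid. This completes the proof of Theorem~\ref{intro-thm-implications}. \qed

\end{document}
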